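\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\BB{\mathbb{B}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\CDD{\overline{\DD}}
\def\OO{\mathcal{O}}
\def\NN{\mathcal{N}}
\def\nn{\mathbf{n}}
\def\RE{\operatorname{Re}}
\def\IM{\operatorname{Im}}

\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\newtheorem{obs}[cor]{Observation}
\newtheorem{prop}[cor]{Proposition}
\newtheorem{thm}[cor]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[cor]{Remark}

\title[Retracts and the extension property]{Holomorphic retracts and the extension property in strongly linearly convex and strictly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosi\'nski and McCarthy proved that, in a strongly linearly convex or strictly convex domain in $\CC^2$, every relatively polynomially convex set with the norm-preserving extension property is a holomorphic retract. We settle both cases in all higher dimensions. For strongly linearly convex domains with $\mathcal C^2$ boundary the statement remains true, and in fact every totally geodesic set is a retract. For strictly convex domains it fails in each dimension $n\geq3$.
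\end{abstract}

\maketitle

\section{Introduction}

This paper decides, for two classes of domains, whether a set from which holomorphic functions extend without increase of norm has to be a holomorphic retract. The answer is affirmative for strongly linearly convex domains (Section~\ref{sect:slc}) and negative for strictly convex ones (Section~\ref{sect:sc}). Notation is collected in Section~\ref{sect:p}.

\subsection{The extension property and complex geodesics}
Let $D\subset\CC^n$ be a bounded domain and let $V\subset D$ be non-empty. The set $V$ has the \emph{extension property} if for every polynomial $P$ there is an $F\in\OO(D,\CC)$ with $F=P$ on $V$ and $\sup_D|F|=\sup_V|P|$. One studies this property for \emph{relatively polynomially convex} sets, that is, those for which $\overline V$ is polynomially convex and $\overline V\cap D=V$. The obvious examples are \emph{retracts}, the images of maps $r\in\OO(D,D)$ with $r\circ r=r$. The problem, which originates in Rudin's book \cite{Rud69}, is to find out in which domains
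\begin{equation}\label{eq:problem}
\textit{relatively polynomially convex sets with the extension property are retracts.}
\end{equation}

Agler and McCarthy \cite{AM03} proved \eqref{eq:problem} for the bidisc. It fails for the symmetrized bidisc \cite{ALY19} and for $\{|z_1|+|z_2|<1\}$ (see \cite{AKM23}), where certain unions of two discs have the extension property. Kosi\'nski and McCarthy \cite{KM19} proved \eqref{eq:problem} for Euclidean balls and, when $n=2$, for strictly convex and for sufficiently smooth strongly linearly convex domains. In higher dimensions they showed for the latter class that $V$ is a totally geodesic submanifold. Here a \emph{complex geodesic} is a map $\varphi\in\OO(\DD,D)$ with a holomorphic left inverse, and $V$ is \emph{totally geodesic} if it is closed in $D$ and any two of its points lie on a complex geodesic whose image is contained in $V$. For $n=2$ this is enough, because the image of a geodesic is a retract. For $n\geq3$ the sets of intermediate dimension remain. To our knowledge \eqref{eq:problem} has been open there for both classes.

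Theorem~\ref{thm:retract}, the main result of Section~\ref{sect:slc}, states that every totally geodesic set in a strongly linearly convex domain with $\mathcal C^2$ boundary is a retract. Hence \eqref{eq:problem} holds for these domains in every dimension. It also follows that every holomorphic isometric embedding of a bounded convex domain into such a domain has a left inverse (Corollary~\ref{cor:left}). For totally geodesic submanifolds of bounded symmetric domains, in the Riemannian sense, retractions were constructed by Mok \cite{Mok22}. In the present sense, however, the tridisc contains totally geodesic surfaces which are not retracts \cite{KZ21}. See \cite{KM26} for recent work on the polydisc, which we do not treat.

Our starting point is the description of geodesics used by Zaj\k{a}c and Zapa\l owski \cite[Theorem 3.7]{ZZ17}, which for smooth domains goes back to Lempert \cite{Lem81,Lem84}. A geodesic $\varphi$ is paired with a map $h$ of Hardy class such that $\bar\lambda h(\lambda)$ is an outer conormal of $D$ at $\varphi(\lambda)$ for almost all $\lambda\in\TT$. In \cite{ZZ17} this boundary relation serves to recover $\varphi$ from $h$. We apply it to all geodesics in $V$ at once. If $\dim V=k$, it leaves the pair $(\varphi(\lambda),h(\lambda))$ only $2k$ real degrees of freedom on the circle. By boundary uniqueness in Hardy spaces there are then only $2k$ complex degrees of freedom inside the disc. This forces the vectors $h(\lambda)$ to fill a holomorphic vector bundle over $V$, and its annihilator gives the fibres of a retraction. Related uses of Jacobians along families of attached discs occur in \cite{LM02} and \cite{Agr07}.

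\subsection{Strict convexity}
We call a bounded convex domain \emph{strictly convex} if its boundary contains no segment. Such a boundary may have edges. There the conormal is not determined by the point, and the above count breaks down.

Theorem~\ref{thm:example}, the main result of Section~\ref{sect:sc}, shows that \eqref{eq:problem} breaks down too. For each $n\geq3$ there is a strictly convex domain in $\CC^n$ having the ball $\BB_2$ as a linear section, such that every bounded holomorphic function on this section extends with the same norm, although the section is not a retract. Thus the restriction to $n=2$ in the theorem of Kosi\'nski and McCarthy on strictly convex domains is necessary. The example also shows that norm-preserving extension of scalar functions does not imply that of matrix-valued ones. This implication was proved in \cite{AKM23} for two crossing discs.

The construction rests on a phenomenon found in \cite{KZ16} (see also \cite{War15}): a disc in the ball can be extremal for a four-point problem without having a left inverse up to a Blaschke product of degree at most three. We use it through a cubic version of another feature of \cite[Theorem 3.7]{ZZ17}, namely that a singular boundary measure is carried by the zeros of its dual function.

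\section{Preliminaries}\label{sect:p}

We write $\DD$ for the unit disc, $\TT$ for the unit circle, $m$ for the normalized Lebesgue measure on $\TT$, and $\BB_n$ for the unit ball of the Euclidean norm $\|\cdot\|$ in $\CC^n$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken on $(\TT,m)$, and $H^p$ are the Hardy spaces. We put $z\bullet w:=\sum z_jw_j$ and use this product to regard vectors as linear functionals. The set of holomorphic maps $D\to G$ is $\OO(D,G)$. The letters $c,C$ denote positive constants which may change from line to line.

For a bounded domain $D$ let $c_D$ be the Carath\'eodory distance and let
$$
\kappa(z,v):=\sup\{|f'(z)\bullet v|:f\in\OO(D,\DD)\},\quad z\in D,\ v\in\CC^n.
$$
This is a norm in $v$, and it is locally Lipschitz in $(z,v)$ by the Cauchy estimates. If $u\in\OO(\DD,\CC)$, $\RE u>0$ and $u(0)=1$, then $u(\lambda)=\int_\TT\frac{\zeta+\lambda}{\zeta-\lambda}\,d\nu(\zeta)$ for a unique probability measure $\nu$, the \emph{boundary measure} of $u$.

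A bounded domain $D\subset\CC^n$, $n\geq2$, is \emph{strongly linearly convex} if it has a $\mathcal C^2$ defining function $\rho$ whose real Hessian is positive definite on every complex tangent space of $\partial D$. We put $\partial\rho:=(\partial\rho/\partial z_j)_{j}$ and $\nn:=\partial\rho/\|\partial\rho\|$. The map $\nn$ is of class $\mathcal C^1$ near $\partial D$. Two standard facts will be needed.

\begin{lem}\label{lem:standard}
Let $D$ be strongly linearly convex. Then:
\begin{enumerate}[(i)]
\item $\nn(p)\bullet(z-p)\neq0$ for $p\in\partial D$ and $z\in\overline D\setminus\{p\}$,
\item every function continuous on $\overline D$ and holomorphic in $D$ is a uniform limit of polynomials.
\end{enumerate}
\end{lem}

For (i), and for the fact that such domains are $\CC$-convex and Runge, see \cite[Chapter 2]{APS04}. In (ii) one first approximates by functions holomorphic near $\overline D$ \cite[Chapter VII, \S2]{Ran86}, and then uses that $\{\rho<\varepsilon\}$ is strongly linearly convex, hence Runge, for small $\varepsilon>0$.

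\begin{thm}[Lempert \cite{Lem84}; see \cite{KW13} for $\mathcal C^2$ boundaries]\label{thm:lempert}
Let $D$ be strongly linearly convex.
\begin{enumerate}[(i)]
\item For distinct $z,z'\in D$ there is exactly one complex geodesic $\varphi$ with $\varphi(0)=z$ and $z'\in\varphi((0,1))$. For $z\in D$ and $v\neq0$ there is exactly one complex geodesic $\varphi_{z,v}$ with $\varphi_{z,v}(0)=z$ and $\varphi_{z,v}'(0)=v/\kappa(z,v)$.
\item Every complex geodesic $\varphi$ is of class $\mathcal C^{1/2}$ on $\CDD$ and maps $\TT$ into $\partial D$. It has a \emph{dual map} $h\in\OO(\DD,\CC^n)$, of class $\mathcal C^{1/2}$ on $\CDD$, such that $h\bullet\varphi'\equiv1$ and
\begin{equation}\label{eq:dual}
\bar\lambda h(\lambda)=\|h(\lambda)\|\,\nn(\varphi(\lambda))\neq0,\quad\lambda\in\TT.
\end{equation}
The $\mathcal C^{1/2}$ norms of $\varphi$ and $h$ are bounded as long as $\varphi(0)$ stays in a compact subset of $D$.
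\item For $z\in D$ the function $h\bullet(z-\varphi)$ has exactly one zero $f(z)$ in $\CDD$, counted with multiplicity. The function $f$ belongs to $\OO(D,\DD)$ and is a left inverse of $\varphi$.
\end{enumerate}
\end{thm}

The bounds in (ii) are the uniform H\"older estimates by which \cite{KW13} passes from real-analytic to $\mathcal C^2$ boundaries. We call $f$ the \emph{Lempert left inverse} of $\varphi$. Differentiating its defining equation gives $f'(\varphi(0))=h(0)$. By (iii), the map
\begin{equation}\label{eq:omega}
\omega:=\frac{\varphi-\varphi(0)}{h\bullet(\varphi-\varphi(0))}
\end{equation}
is holomorphic in $\DD$ and continuous on $\CDD$, with $\omega\bullet h\equiv1$ and $\omega(0)=\varphi'(0)$.

\begin{obs}\label{obs:cont}
The dual map $h_{z,v}$ of $\varphi_{z,v}$ is unique. Both maps depend continuously on $(z,v)$ in the uniform norm on $\CDD$.
\end{obs}

\begin{proof}
Let $h$ be a dual map of $\varphi$. Suppose that $\tilde h$ is holomorphic in $\DD$ and continuous on $\CDD$, that $\tilde h\bullet\varphi'\equiv1$, and that $\tilde h=\beta h$ on $\TT$ with $\beta$ real. Then $\beta=\omega\bullet\tilde h$ extends holomorphically, so it is constant and $\tilde h=h$.

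Now let $(z_j,v_j)\to(z,v)$. By the Arzel\`a--Ascoli theorem it suffices to identify a uniform limit $(\varphi,\tilde h)$ of a subsequence of the corresponding pairs. Since $D$ is taut, $\varphi(\DD)\subset D$. A limit of left inverses is a left inverse of $\varphi$, so $\varphi=\varphi_{z,v}$. The first paragraph gives $\tilde h=h_{z,v}$.
\end{proof}

If $\alpha$ is an automorphism of $\DD$, then $(h\circ\alpha)/\alpha'$ is the dual map of $\varphi\circ\alpha$. Hence
\begin{equation}\label{eq:reparam}
h(\lambda)\in\CC\cdot h_{\varphi(\lambda),\varphi'(\lambda)}(0),\quad\lambda\in\DD.
\end{equation}
Finally, put $\exp_z(0):=z$ and $\exp_z(v):=\varphi_{z,v}(\kappa(z,v))$. This is a continuous bijection of $\{v:\kappa(z,v)<1\}$ onto $D$. It satisfies $\exp_z(tv)=z+tv+o(t)$ as $t\to0^+$ and $\tanh c_D(z,\exp_z(v))=\kappa(z,v)$. In particular, closed $c_D$-balls are compact.

\section{Retracts of strongly linearly convex domains}\label{sect:slc}

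In this section $D\subset\CC^n$ is strongly linearly convex. We shall differentiate geodesics with respect to their initial data. With a $\mathcal C^2$ boundary this requires the following estimate.

\begin{lem}\label{lem:lip}
Every point of the set $\{(z,v):\kappa(z,v)=1\}$ has a relative neighbourhood $U$ with the following property. For $(z_j,v_j)\in U$, $j=1,2$, put $\varphi_j:=\varphi_{z_j,v_j}$ and $h_j:=h_{z_j,v_j}$, and write $\Delta\varphi:=\varphi_1-\varphi_2$, $\Delta z:=z_1-z_2$, and so on. Then
\begin{equation}\label{eq:lip}
\|\Delta\varphi\|_2+\|\Delta h\|_2\leq C(\|\Delta z\|+\|\Delta v\|),
\end{equation}
and if $z_1=z_2$, then
\begin{equation}\label{eq:colip}
\|\Delta v\|^2\leq C\left(|\Delta h(0)\bullet\Delta v|+|\Delta h(0)\bullet v_1|^2+|\Delta h(0)\bullet v_2|^2\right).
\end{equation}
The constant $C$ depends only on $D$ and $U$.
\end{lem}

\begin{proof}
Let $\omega_1$ be the map \eqref{eq:omega} for $\varphi_1$. By Observation~\ref{obs:cont} we may assume that $c\leq\|h_j\|\leq C$ and $\|\omega_1\|\leq C$ on $\TT$. Shrinking $U$ makes $\|\Delta\varphi\|_\infty$ as small as we wish without affecting the constants. Put $d:=\|\Delta z\|+\|\Delta v\|$, so that $d\leq2\|\Delta\varphi\|_2$.

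We first compare $\Delta h$ with $\Delta\varphi$. By \eqref{eq:dual}, pointwise on $\TT$ we have $h_2=\beta h_1+O(\|\Delta\varphi\|)$ with the real function $\beta:=\|h_2\|/\|h_1\|$. The holomorphic function $e:=\omega_1\bullet h_2-1$ therefore equals $\beta-1+O(\|\Delta\varphi\|)$ on $\TT$, and $e(0)=h_2(0)\bullet\Delta v$. Thus $\|e\|_2\leq C(\|\IM e\|_2+|e(0)|)\leq C\|\Delta\varphi\|_2$. The same bound follows for $\|\beta-1\|_2$, and so
\begin{equation}\label{eq:dh}
\|\Delta h\|_2\leq C\|\Delta\varphi\|_2.
\end{equation}

The Hessian of $\rho$ at $p\in\partial D$, evaluated on $X\in\CC^n$, is at least $c\|X\|^2-C|\nn(p)\bullet X|^2$. Hence Taylor's formula gives, for sufficiently close $p,q\in\partial D$ and $A:=\nn(p)\bullet(p-q)$,
$$
|\RE A|\leq C\|p-q\|^2,\qquad c\|p-q\|^2\leq\RE A+C|A|^2.
$$
Put $g_1:=h_1\bullet\Delta\varphi$ and $g_2:=-h_2\bullet\Delta\varphi$. By \eqref{eq:dual}, on $\TT$ we obtain
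\begin{equation}\label{eq:g}
|\RE(\bar\lambda g_j)|\leq C\|\Delta\varphi\|^2,\qquad c\|\Delta\varphi\|^2\leq\RE(\bar\lambda g_j)+C|g_j|^2.
\end{equation}
Comparison of Fourier coefficients shows that
$$
\|g_j\|_2\leq C\left(\|\RE(\bar\lambda g_j)\|_2+|g_j(0)|+|g_j'(0)|\right),
$$
and by \eqref{eq:g} the first term on the right is at most $C\|\Delta\varphi\|_\infty\|\Delta\varphi\|_2$. Now add the second inequalities in \eqref{eq:g} for $j=1,2$ and integrate. Since $g_1+g_2=\Delta h\bullet\Delta\varphi$ and $\|\Delta\varphi\|_\infty$ is small, we get
\begin{equation}\label{eq:main}
\|\Delta\varphi\|_2^2\leq C\Big(|(\Delta h\bullet\Delta\varphi)'(0)|+\sum_{j=1}^2\left(|g_j(0)|^2+|g_j'(0)|^2\right)\Big).
\end{equation}
By \eqref{eq:dh} the right side is at most $C(d\|\Delta h\|_2+d^2)\leq Cd\|\Delta\varphi\|_2$. This proves \eqref{eq:lip}.

If $z_1=z_2$, then $g_j(0)=0$, and $h_j(0)\bullet v_j=1$ yields $g_1'(0)=-\Delta h(0)\bullet v_2$ and $g_2'(0)=\Delta h(0)\bullet v_1$. So \eqref{eq:main} gives \eqref{eq:colip}.
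\end{proof}

The next two lemmas are essentially due to Kosi\'nski and McCarthy \cite{KM19}. We prove them in the form and with the regularity needed here.

\begin{lem}\label{lem:ep}
A relatively polynomially convex set $V\subset D$ with the extension property is totally geodesic.
\end{lem}

\begin{proof}
Let $\varphi$ be a complex geodesic with $\varphi(0),\varphi(t)\in V$, where $0<t<1$, and let $f$ be its Lempert left inverse. The cluster set of $f$ at $p\in\partial D$ is connected, because $\partial D$ is smooth. It consists of zeros of $h\bullet(p-\varphi)$ in $\CDD$. By Lemma~\ref{lem:standard}~(i) this function does not vanish identically, so its zero set is totally disconnected. Hence $f$ extends continuously to $\overline D$. By the same lemma, $|f(p)|=1$ implies $p=\varphi(f(p))$.

Suppose that $\varphi(\TT)\not\subset\overline V$. Then $K:=f(\overline V)$ omits a point of $\TT$. By Runge's theorem there is a polynomial $q$ with $q(t)=0$ and $|q-1|<\frac12$ on $K\cap\TT$. For small $\varepsilon>0$ the polynomial $g(\lambda):=\lambda(1-\varepsilon q(\lambda))$ fixes $0$ and $t$ and satisfies $\max_K|g|<1$. Approximating $g\circ f$ by Lemma~\ref{lem:standard}~(ii) and adding a small affine function, we find a polynomial $P$ with $P(\varphi(0))=0$, $P(\varphi(t))=t$ and $\sup_V|P|<1$. If $F$ is a norm-preserving extension of $P|_V$, then $F\circ\varphi$ violates the Schwarz lemma.

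Therefore $\varphi(\TT)\subset\overline V$, and polynomial convexity gives $\varphi(\DD)\subset\overline V\cap D=V$.
\end{proof}

\begin{lem}\label{lem:manifold}
A totally geodesic set $V\subset D$ is a connected complex submanifold, and $\varphi_{z,v}(\DD)\subset V$ for all $z\in V$ and $v\in T_zV\setminus\{0\}$.
\end{lem}

\begin{proof}
Connectedness is clear. For $z\in V$ let $C_z$ consist of $0$ and all $v\neq0$ with $\varphi_{z,v}(\DD)\subset V$. This set is invariant under multiplication by complex numbers.

Let $a_j\neq b_j$ be points of $V$ tending to $z$. Write $b_j=\varphi_{a_j,v_j}(t_j)$ with $\kappa(a_j,v_j)=1$ and $t_j\to0^+$. Along a subsequence $v_j\to v$. Then $(b_j-a_j)/t_j\to v$, and $v\in C_z$ because $V$ is closed in $D$. So $C_z$ contains all limit directions of secants of $V$ at $z$. Taking the points $\exp_z(tv)$ and $\exp_z(tv')$ with $v,v'\in C_z$, we see that $v-v'\in C_z$. Thus $C_z$ is a complex linear space.

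Let $P$ be the orthogonal projection onto $C_z$. By the statement on secants,
\begin{equation}\label{eq:secant}
\|a-b\|\leq2\|P(a-b)\|\quad\text{for }a,b\in V\text{ near }z.
\end{equation}
The map $P\circ\exp_z$ is continuous and injective near $0$ in $C_z$, hence open there by invariance of domain. So near $z$ the set $V$ is the graph of a Lipschitz map over an open subset of $C_z$. Wherever this map is differentiable, the tangent plane of the graph at the corresponding point $z'$ lies in $C_{z'}$. It equals $C_{z'}$, since $P$ is injective on $C_{z'}$ by \eqref{eq:secant}. The Lipschitz map thus satisfies the Cauchy--Riemann equations almost everywhere. It is therefore holomorphic, and $T_zV=C_z$.
\end{proof}

Let now $V\subset D$ be totally geodesic, of dimension $k\geq1$. Denote by $T_0V$ and $T_0^*V$ its tangent and cotangent bundles with the zero sections removed. Let $\pi:V\times\CC^n\to T^*V$ be the holomorphic map which restricts a functional to $T_zV$. Define
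$$
L:T_0V\to V\times\CC^n,\qquad L(z,v):=\big(z,\kappa(z,v)h_{z,v}(0)\big).
$$

\begin{obs}\label{obs:bilip}
The map $L$ is locally Lipschitz, and $\pi\circ L$ is a locally bi-Lipschitz homeomorphism of $T_0V$ onto $T_0^*V$.
\end{obs}

\begin{proof}
The first claim follows from \eqref{eq:lip}. Give $T_zV$ the norm $\kappa(z,\cdot)$ and $T_z^*V$ the dual norm. Since $h_{z,v}(0)$ is the derivative at $z$ of a left inverse of $\varphi_{z,v}$, its restriction to $T_zV$ has norm one. So $\pi\circ L$ preserves norms.

Suppose that two unit vectors $v_1,v_2\in T_zV$ have the same image. In the notation of Lemma~\ref{lem:lip} we then have $h_1(0)\bullet v_2=1$. By the Schwarz lemma, the Lempert left inverse of $\varphi_1$ is also a left inverse of $\varphi_2$. This means that $h_1\bullet(\varphi_2-\varphi_1)\equiv0$, so $\varphi_1=\varphi_2$ on $\TT$ by Lemma~\ref{lem:standard}~(i). Hence $\pi\circ L$ is injective, and it is open by invariance of domain. It is proper on each fibre, so it is onto.

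It remains to bound differences from below, locally. For nearby $v_1,v_2$ in one fibre, let $\delta$ be the distance between their images. The norms of $v_1,v_2$ differ by at most $C\delta$, so the images of the normalized vectors differ by at most $C\delta$. By \eqref{eq:colip}, so do the normalized vectors themselves. Thus $\|v_1-v_2\|\leq C\delta$, locally uniformly in $z$. Since $\pi\circ L$ preserves the base point and is Lipschitz in it in local trivializations, the claim follows.
\end{proof}

The following proposition is the central step.

\begin{prop}\label{prop:bundle}
There is a holomorphic subbundle $\NN\subset V\times\CC^n$ such that $\CC^n=T_zV\oplus\NN_z$ for $z\in V$ and
\begin{equation}\label{eq:annih}
h(\lambda)\bullet x=0,\quad\lambda\in\DD,\ x\in\NN_{\varphi(\lambda)},
\end{equation}
for every complex geodesic $\varphi$ with image in $V$ and its dual map $h$.
\end{prop}

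\begin{proof}
For $s=(z,v)\in T_0V$ put $H_s:=\kappa(z,v)h_{z,v}$. By Lemma~\ref{lem:lip}, the map $s\mapsto(\varphi_s,H_s)$ is locally Lipschitz from the real $4k$-dimensional manifold $T_0V$ to the Hilbert space $H^2(\DD,\CC^{2n})$. By Rademacher's theorem for such maps \cite[Chapter 6]{BL00}, it is differentiable almost everywhere.

Fix a point $s$ of differentiability and real local coordinates around it. Let $(\dot\varphi_i,\dot H_i)$, $1\leq i\leq4k$, be the partial derivatives at $s$, and let $M(\lambda)$ be the $2n\times4k$ matrix with columns $(\dot\varphi_i(\lambda),\dot H_i(\lambda))$. We claim that
\begin{equation}\label{eq:rank}
\operatorname{rank}_\CC M(\lambda)\leq2k,\quad\lambda\in\DD.
\end{equation}

For $\lambda\in\DD$ the vectors $\dot\varphi_i(\lambda)$ lie in $T_{\varphi_s(\lambda)}V$, by Lemma~\ref{lem:manifold}. So all their minors of order $k+1$ vanish, and this passes to radial limits. Hence for almost all $\lambda\in\TT$ the complex span $Y_\lambda$ of the $\dot\varphi_i(\lambda)$ has dimension at most $k$. The vectors $\dot\varphi_i(0)$ span $T_zV$, so one of the $H^2$ functions $H_s\bullet\dot\varphi_i$ is non-zero at $0$. It is then non-zero almost everywhere on $\TT$. By \eqref{eq:dual}, the functional $\nn(\varphi_s(\lambda))$ does not vanish on $Y_\lambda$ for almost all $\lambda\in\TT$.

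Along a sequence of increments the difference quotients converge almost everywhere on $\TT$. We may therefore differentiate the relations $\rho(\varphi_s(\lambda))=0$ and \eqref{eq:dual}. For almost all $\lambda\in\TT$, with $p:=\varphi_s(\lambda)$, this gives
\begin{gather*}
\RE\big(\nn(p)\bullet\dot\varphi_i(\lambda)\big)=0,\\
\dot H_i(\lambda)-\lambda\|H_s(\lambda)\|\,d\nn_p(\dot\varphi_i(\lambda))\in\RR\cdot\lambda\nn(p).
\end{gather*}
The first line places the $\dot\varphi_i(\lambda)$ in a real subspace of $Y_\lambda$ of dimension at most $2k-1$. By the second, the columns of $M(\lambda)$ lie in a real space of dimension at most $2k$. Thus all minors of $M$ of order $2k+1$ vanish almost everywhere on $\TT$. They belong to $H^{2/(2k+1)}$, so they vanish in $\DD$. This proves \eqref{eq:rank}.

The columns of $M(0)$ span over $\RR$ the image $W$ of $dL_s$. By Observation~\ref{obs:bilip} the differential $d(\pi\circ L)_s$ is invertible, so $\dim_\RR W=4k$. In view of \eqref{eq:rank}, $W$ is a complex subspace. Consider the locally Lipschitz map
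$$
E:=L\circ(\pi\circ L)^{-1}:T_0^*V\to V\times\CC^n.
$$
Its differential at $\pi(L(s))$ is the inverse of $d\pi|_W$, so it is complex linear. This holds at almost every point of $T_0^*V$, and hence $E$ is holomorphic.

The map $E$ is positively homogeneous of degree one on the fibres. It therefore extends holomorphically across the zero section and is complex linear on each fibre. As $\pi\circ E$ is the identity, the annihilators $\NN_z$ of the spaces $E(T_z^*V)$ form a holomorphic subbundle complementary to $TV$. Finally, \eqref{eq:annih} follows from \eqref{eq:reparam}.
\end{proof}

\begin{thm}\label{thm:retract}
Let $D\subset\CC^n$ be a strongly linearly convex domain with $\mathcal C^2$ boundary and let $V\subset D$ be non-empty.
\begin{enumerate}[(i)]
\item The set $V$ is a retract of $D$ if and only if it is totally geodesic. In that case there is a retraction onto $V$ whose fibres are sections of $D$ by complex affine subspaces.
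\item If $V$ is relatively polynomially convex, then it has the extension property if and only if it is a retract of $D$.
\end{enumerate}
\end{thm}

\begin{rem}
For $\dim V=1$ the retraction constructed below is Lempert's projection $\varphi\circ f$. No regularity of $V$ or of $\NN$ at $\partial D$ is assumed or used.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Let $r$ be a retraction onto $V$. Then $V$ is closed in $D$, and composition with $r$ gives the extension property. If a geodesic $\varphi$ with a left inverse $f$ passes through two points of $V$, then $f\circ r\circ\varphi$ has two fixed points and is the identity. So $r\circ\varphi$ is a geodesic in $V$ through these points, and $V$ is totally geodesic.

By Lemma~\ref{lem:ep}, it remains to construct a retraction with affine fibres onto a totally geodesic set $V$. We may assume that $V$ is not a point. Take $\NN$ from Proposition~\ref{prop:bundle} and put
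$$
\Omega:=\{(z,x)\in\NN:z+x\in D\},\qquad\Phi:\Omega\to D,\quad\Phi(z,x):=z+x.
$$
The set $\Omega$ is a complex manifold of dimension $n$. We claim that
\begin{equation}\label{eq:contract}
c_D(z_0,z)\leq c_D(z_0,z+x),\quad z_0\in V,\ (z,x)\in\Omega.
\end{equation}
Indeed, if $z\neq z_0$, take the geodesic $\varphi$ in $V$ with $\varphi(0)=z_0$ and $\varphi(t)=z$, $t>0$. By \eqref{eq:annih} its Lempert left inverse $f$ satisfies $f(z+x)=t$. Since $f(z_0)=0$, the claim follows.

Closed $c_D$-balls are compact and $V$ is closed in $D$, so \eqref{eq:contract} shows that $\Phi$ is proper. Its fibres are compact analytic subsets of $\CC^{2n}$, hence finite. Thus $\Phi$ maps each component of $\Omega$ onto $D$ as a finite branched covering. By \eqref{eq:contract} again, the only preimage of $z_0\in V$ is $(z_0,0)$. The differential of $\Phi$ is invertible there, because $T_{z_0}V\oplus\NN_{z_0}=\CC^n$. So $\Omega$ is connected and $\Phi$ has degree one, that is, it is biholomorphic. The first component of $\Phi^{-1}$ is a retraction onto $V$ with the fibres $(z+\NN_z)\cap D$.
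\end{proof}

In the next statement the Carath\'eodory and Kobayashi distances agree on both domains, by Lempert's theorem.

\begin{cor}\label{cor:left}
Let $G\subset\CC^k$ be a bounded convex or a strongly linearly convex domain, and let $D\subset\CC^n$ be strongly linearly convex. If $\iota\in\OO(G,D)$ preserves the Kobayashi distance, then there is a $g\in\OO(D,G)$ with $g\circ\iota=\operatorname{id}_G$.
\end{cor}

\begin{proof}
The domain $G$ is complete, any two of its points lie on a complex geodesic, and $\iota$ carries geodesics to geodesics. So $\iota(G)$ is totally geodesic. Hence it is a submanifold and the image of a retraction $r$. The holomorphic homeomorphism $\iota:G\to\iota(G)$ is biholomorphic, and we take $g:=\iota^{-1}\circ r$.
\end{proof}

\section{The extension property in strictly convex domains}\label{sect:sc}

We now show that strict convexity cannot replace the hypothesis of Theorem~\ref{thm:retract}.

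\begin{thm}\label{thm:example}
For every $n\geq3$ there is a bounded strictly convex domain $D\subset\CC^n$ such that $V:=D\cap(\CC^2\times\{0\})$ equals $\BB_2\times\{0\}$ and:
\begin{enumerate}[(i)]
\item every bounded holomorphic function on $V$ has a holomorphic extension to $D$ with the same supremum norm,
\item $V$ is not a retract of $D$.
\end{enumerate}
\end{thm}

\begin{rem}
(a) The set $V$ is relatively polynomially convex. By (i), the geodesics of $\BB_2$ are geodesics of $D$. So both parts of Theorem~\ref{thm:retract}, as well as Corollary~\ref{cor:left}, fail for $D$.

(b) The column-valued function $(z_1,z_2)^T$ on $V$ has no extension of norm one, since such an extension would give a retraction. For the same reason the extensions in (i) cannot be chosen linearly.

(c) For $n=3$ the boundary of our domain is smooth except along $\partial\BB_2\times\{0\}$. We do not know whether \eqref{eq:problem} holds for all strictly convex domains with $\mathcal C^1$ boundary.
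\end{rem}

Put $a:=\frac14$, $b:=\frac{\sqrt{15}}4$ and $\gamma(\lambda):=(a\lambda,b\lambda^3)$. Then $\gamma$ maps $\DD$ into $\BB_2$ and $\TT$ into $\partial\BB_2$. We need the following variant of the examples in \cite{KZ16} and \cite{War15}.

\begin{prop}\label{prop:blaschke}
There is no $g\in\OO(\BB_2,\DD)$ with $g(0)=0$ such that $g\circ\gamma$ is a Blaschke product of degree at most three.
\end{prop}

\begin{proof}
Suppose that $g=\sum g_{jl}z_1^jz_2^l$ is such a function, and put $x:=|g_{10}|$. We have $|g_{j0}|\leq1$ and $x^2+|g_{01}|^2\leq1$. The function $g(\gamma(\lambda))/\lambda$ is a Blaschke product of degree at most two. Its first Taylor coefficients are
$$
c_0=ag_{10},\qquad c_1=a^2g_{20},\qquad c_2=bg_{01}+a^3g_{30}.
$$
Its first two Schur parameters $s_0=c_0$ and $s_1=c_1/(1-|c_0|^2)$ satisfy $|s_0|=\frac x4$ and $|s_1|\leq\frac1{15}$. So the third one, $s_2$, is unimodular. Therefore
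$$
|c_2|=(1-|s_0|^2)\left|(1-|s_1|^2)s_2-\bar s_0s_1^2\right|\geq1-\frac{x^2}{16}-\frac1{180}.
$$
On the other hand, $\frac18\leq b\leq\frac{31}{32}$ gives
$$
|c_2|\leq b\Big(1-\frac{x^2}2\Big)+\frac1{64}\leq1-\frac{x^2}{16}-\frac1{64},
$$
a contradiction.
\end{proof}

Write the points of $\CC^3$ as $p=(z,w)=(z_1,z_2,w)$, and put
$$
\lambda*p:=(\lambda z_1,\lambda^3z_2,\lambda^4w),\qquad R:=z_1\frac\partial{\partial z_1}+3z_2\frac\partial{\partial z_2}+4w\frac\partial{\partial w}.
$$
The smooth function
$$
\chi(z):=\frac{a^2b^2+|z_1z_2|^2}{2ab}+|a^3z_2-bz_1^3|^2
$$
satisfies $\chi\geq\frac{ab}2$. It also satisfies $\chi(z)\geq|z_1z_2|$, with equality exactly on $\gamma(\TT)$. For $0<\eta\leq\frac{ab}2$ let
$$
\psi_\eta(z,w):=(\chi(z)-\eta)|w|-\RE(w\bar z_1\bar z_2).
$$
Since $|w|=\max_{\zeta\in\TT}\RE(\zeta w)$, this is a maximum of functions whose $\mathcal C^2$ norms on $2\BB_3$ are bounded independently of $\eta$. So we can fix $\varepsilon>0$ such that, for all $\eta$, the function $\frac12\|p\|^2+\varepsilon\psi_\eta(p)$ is convex on $2\BB_3$ and $\varepsilon|\psi_\eta|\leq\frac12$ there. Define
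$$
\rho_\eta(p):=\|p\|^2+\varepsilon\psi_\eta(p),\qquad D_\eta:=\{p\in2\BB_3:\rho_\eta(p)<1\}.
$$
The domain $D_\eta$ is strictly convex, its section by $\{w=0\}$ is $\BB_2\times\{0\}$, and $\frac12\leq\|p\|^2\leq\frac32$ on its boundary. The functions $\rho_\eta$ are uniformly Lipschitz on $2\BB_3$, smooth off $\{w=0\}$, and invariant under $p\mapsto\lambda*p$ for $\lambda\in\TT$. From now on all constants are independent of $\eta$.

Let $p\in\partial D_\eta$. The function $\lambda\mapsto\rho_\eta(\lambda*p)-\frac12\|\lambda*p\|^2$ is subharmonic and radial, so it is non-decreasing in $|\lambda|$. Hence
\begin{equation}\label{eq:depth}
1-\rho_\eta(\lambda*p)\geq\tfrac14(1-|\lambda|^2),\quad\lambda\in\CDD.
\end{equation}
If $w\neq0$, then $R\rho_\eta(p)$ is real by invariance, and $\frac14\leq R\rho_\eta(p)\leq C$ by \eqref{eq:depth}. At such points we define the bounded vector
$$
\xi=(\xi_1,\xi_2,\xi_3):=\partial\rho_\eta(p)/R\rho_\eta(p).
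$$

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We show that $D_\eta$ has the required properties for all small $\eta$. This suffices, because for $n>3$ the strictly convex domain $\{(p,x)\in2\BB_3\times\CC^{n-3}:\rho_\eta(p)+\|x\|^2<1\}$ contains $D_\eta\times\{0\}$ and projects onto $D_\eta$.

We begin with (ii). Suppose that $r=(r_1,r_2)\in\OO(D_\eta,\BB_2)$ and $r(z,0)=z$. The map
$$
\tilde r(p):=\int_\TT\big(\bar\lambda r_1(\lambda*p),\bar\lambda^3r_2(\lambda*p)\big)\,dm(\lambda)
$$
has the same two properties. Its Taylor series contains only monomials of weights $1$ and $3$, whereas $w$ has weight $4$. So $\tilde r(z,w)=z$. But $\rho_\eta(a,b,t)=1+t^2-\varepsilon\eta t<1$ for small $t>0$, and $(a,b)\notin\BB_2$. This contradiction proves (ii).

For (i) we prove that, if $\eta$ is small, then every polynomial $f$ on $\CC^2$ has a polynomial extension $F$ to $\CC^3$ with
\begin{equation}\label{eq:claim}
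\max_{\overline{D_\eta}}\RE F=\max_{\overline{\BB_2}}\RE f.
\end{equation}
This implies (i). Indeed, a holomorphic function with negative real part on $\BB_2$ is a locally uniform limit of polynomials with negative real part on $\overline{\BB_2}$. By \eqref{eq:claim} and Montel's theorem it extends to $D_\eta$ with non-positive real part. A Cayley transform gives the statement for bounded functions.

Suppose then that $\eta_j\to0$ and that $f_j$ is a polynomial with no extension satisfying \eqref{eq:claim} for $\eta=\eta_j$. Put $d_j:=\max\{j,\deg f_j\}$. Among the extensions of degree at most $d_j$ choose one, $F_j$, for which the maximum of the real part on $\overline{D_{\eta_j}}$ is least. It exists because the value at $0$ is fixed, so an upper bound on the real part bounds the coefficients. After adding a constant and multiplying by a positive number we have
$$
\max_{\overline{D_{\eta_j}}}\RE F_j=0,\qquad F_j(0)=-1.
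$$
By the choice of $f_j$, the compact set $Z_j\subset\partial D_{\eta_j}$ on which this maximum is attained does not meet $\{w=0\}$.

No polynomial $G$ of degree less than $d_j$ satisfies $\RE(wG)>0$ on $Z_j$, since $F_j-twG$ would be a better extension for small $t>0$. By separation in finite dimensions (Kolmogorov's criterion), there is a non-zero positive measure $\mu_j$ on $Z_j$ with
\begin{equation}\label{eq:orth}
\int wG\,d\mu_j=0\quad\text{whenever }\deg G<d_j.
\end{equation}

At $p\in Z_j$ the Lagrange multiplier rule gives $F_j'(p)=N\xi$, where $N=N_j(p):=RF_j(p)$ is real. By \eqref{eq:depth}, the polynomial $u_{j,p}(\lambda):=-F_j(\lambda*p)$ has positive real part on $\DD$. Moreover, $u_{j,p}(0)=1$ and $\RE u_{j,p}(1)=0$. If $\nu_{j,p}$ is its boundary measure, then
\begin{equation}\label{eq:N}
N=\lim_{t\to1^-}\frac{\RE u_{j,p}(t)}{1-t}=\int_\TT\frac{2\,d\nu_{j,p}(\zeta)}{|\zeta-1|^2}\geq\frac12.
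\end{equation}
The points at which $N$ is large are controlled by the following lemma, whose proof is given at the end of the section.

\begin{lem}\label{lem:test}
The polynomial
$$
G_j(p):=\int_0^1\frac{\partial^2F_j}{\partial z_1\partial z_2}(t*p)\,dt
$$
has degree less than $d_j$ and satisfies $|G_j-N\xi_1\xi_2|\leq CN^{3/4}$ on $Z_j$, with $C$ independent of $j$.
\end{lem}

Normalize $\mu_j$ so that $|w|N\,d\mu_j$ is a probability measure. Put $\theta:=w/|w|$ and $y:=1/N$, and let $\sigma_j$ be the image of this probability measure under the map
$$
Z_j\ni p\longmapsto(p,\theta,y)\in2\overline{\BB_3}\times\TT\times[0,2].
$$
Passing to a subsequence, we assume that $\sigma_j$ converges weakly to a probability measure $\sigma$. We also assume that $F_j$ converges uniformly near $0\in\CC^3$, and that $F_j(\cdot,0)$ converges locally uniformly on $\BB_2$ to a function $f$. Then $f(0)=-1$ and $\RE f<0$. We apply \eqref{eq:orth} three times.

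\emph{Step 1}. Take $G=\partial F_j/\partial w$, which equals $N\xi_3$ on $Z_j$. The real part of \eqref{eq:orth} reads
$$
\int\Big(|w|+\frac\varepsilon2\big(\chi(z)-\RE(\theta\bar z_1\bar z_2)-\eta_j\big)\Big)\frac{d\sigma_j}{R\rho_{\eta_j}}=0.
$$
So the $\sigma_j$-integral of the non-negative function $|w|+\chi(z)-\RE(\theta\bar z_1\bar z_2)$ is at most $C\eta_j$. This function therefore vanishes on the support of $\sigma$. In other words, on that support
\begin{equation}\label{eq:support}
w=0,\qquad z=\gamma(\lambda),\qquad\theta=\lambda^4,\qquad\text{where }\lambda:=z_1/a\in\TT.
\end{equation}

\emph{Step 2}. Take $G=G_j$. By Lemma~\ref{lem:test},
$$
\Big|\int\theta\xi_1\xi_2\,d\sigma_j\Big|\leq C\int y^{1/4}\,d\sigma_j.
$$
Uniformly in $\eta$ we have $\partial\rho_\eta/\partial z_i=\bar z_i+O(|w|)$ and $R\rho_\eta=|z_1|^2+3|z_2|^2+O(|w|)$. Since $\xi$ is bounded, \eqref{eq:support} shows that the left side tends to $ab/(a^2+3b^2)^2>0$. Hence the measure $y\,d\sigma$ is not zero.

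\emph{Step 3}. Take $G=z_1^l$ with $l\geq0$ and let $j\to\infty$. By \eqref{eq:support} we obtain $\int\lambda^{l+4}y\,d\sigma=0$. So the image of $y\,d\sigma$ on $\TT$ under the coordinate $\lambda$ is $q\,dm$, where $q\geq0$ is a trigonometric polynomial of degree at most three. By Step 2, $q\not\equiv0$. Its zeros on $\TT$ have even order, so there are at most three of them.

Now let $\nu$ be the boundary measure of $u:=-f\circ\gamma$. Consider a point of the support of $\sigma$ with coordinates $\lambda$ and $y>0$. It is a limit of points of the supports of $\sigma_j$. So there are $p_j\in Z_j$ with $p_j\to(\gamma(\lambda),0)$ and $N_j(p_j)\to1/y$. The functions $u_{j,p_j}$ converge near $0$ to $u(\lambda\,\cdot)$, so their boundary measures converge weakly to that of $u(\lambda\,\cdot)$. By \eqref{eq:N} and lower semicontinuity,
$$
y\int_\TT\frac{2\,d\nu(\zeta)}{|\zeta-\lambda|^2}\leq1.
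$$
Integrating over $\{y>0\}$ with respect to $\sigma$, we get
$$
\int_\TT\int_\TT\frac{2q(\lambda)}{|\zeta-\lambda|^2}\,dm(\lambda)\,d\nu(\zeta)\leq1.
$$
The inner integral is infinite unless $q(\zeta)=0$. Thus $\nu$ is carried by at most three points, and $(u-1)/(u+1)$ is a Blaschke product of degree at most three. It equals $g\circ\gamma$ for $g:=(f+1)/(f-1)\in\OO(\BB_2,\DD)$, and $g(0)=0$. This contradicts Proposition~\ref{prop:blaschke}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
The statement on the degree is clear. Drop the index $j$, write $\rho:=\rho_{\eta_j}$, and fix $p=(z,w)\in Z$. Let $e_1,e_2$ be the first two vectors of the standard basis. For $0\leq t\leq1$ put
$$
s:=1-t,\qquad p_t:=t*p,\qquad v_t:=e_1-\xi_1\frac{dp_t}{dt}.
$$
Then $\partial\rho(p)\bullet v_1=0$ and
\begin{equation}\label{eq:split}
\frac{\partial^2F}{\partial z_1\partial z_2}(p_t)=\xi_1\frac d{dt}\Big(\frac{\partial F}{\partial z_2}(p_t)\Big)+F''(p_t)(v_t,e_2).
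\end{equation}

The last coordinate of $p_t+\zeta v_t$ is $(t^4-4\xi_1t^3\zeta)w$. For $t\geq\frac12$ and $|\zeta|\leq c$ the factor in parentheses stays away from zero. So on this set the function $(t,\zeta)\mapsto\rho(p_t+\zeta v_t)$ has second derivatives bounded by a constant, however small $|w|$ is. Its differential in $\zeta$ vanishes at $(1,0)$. Therefore
$$
\rho(p_t+\zeta v_t)\leq\rho(p_t)+C(s|\zeta|+|\zeta|^2),\quad|\zeta|\leq c.
$$
For $t<\frac12$ the same inequality holds because $\rho$ is Lipschitz. Together with \eqref{eq:depth} and the Lipschitz bound in the direction $e_2$, this shows that, with a smaller $c$,
$$
p_t+\zeta_1v_t+\zeta_2e_2\in D_\eta\quad\text{for }|\zeta_1|<c\sqrt s,\ |\zeta_2|<cs.
$$

For a function with non-positive real part on the unit bidisc, each non-constant Taylor coefficient is at most twice the modulus of the real part at the origin. Hence
$$
|F''(p_t)(v_t,e_2)|\leq Cs^{-3/2}\RE u_p(t).
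$$
By the Poisson formula, \eqref{eq:N} and the inequality $|\zeta-1|\leq2|\zeta-t|$ on $\TT$, we have $\RE u_p(t)\leq\min\{4Ns,2/s\}$. Splitting the integral at $s=N^{-1/2}$ gives
$$
\int_0^1|F''(p_t)(v_t,e_2)|\,dt\leq C\int_0^\infty\min\{Ns^{-1/2},s^{-5/2}\}\,ds\leq CN^{3/4}.
$$
The first term on the right of \eqref{eq:split} integrates to $N\xi_1\xi_2-\xi_1\frac{\partial F}{\partial z_2}(0)$. Since $|\frac{\partial F}{\partial z_2}(0)|\leq2$ and $N\geq\frac12$, the lemma follows.
\end{proof}

\begin{thebibliography}{AKM23}

\bibitem[AKM23]{AKM23} J.~Agler, \L.~Kosi\'nski, J.~E.~McCarthy, \emph{Complete norm-preserving extensions of holomorphic functions}, Israel J. Math. \textbf{255} (2023).

\bibitem[ALY19]{ALY19} J.~Agler, Z.~Lykova, N.~J.~Young, \emph{Geodesics, retracts, and the norm-preserving extension property in the symmetrized bidisc}, Mem. Amer. Math. Soc. \textbf{258} (2019), no.~1242.

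\bibitem[AM03]{AM03} J.~Agler, J.~E.~McCarthy, \emph{Norm preserving extensions of holomorphic functions from subvarieties of the bidisk}, Ann. of Math. \textbf{157} (2003), 289--312.

\bibitem[Agr07]{Agr07} M.~Agranovsky, \emph{Propagation of boundary CR foliations and Morera type theorems for manifolds with attached analytic discs}, Adv. Math. \textbf{211} (2007), 284--326.

\bibitem[APS04]{APS04} M.~Andersson, M.~Passare, R.~Sigurdsson, \emph{Complex convexity and analytic functionals}, Birkh\"auser, 2004.

\bibitem[BL00]{BL00} Y.~Benyamini, J.~Lindenstrauss, \emph{Geometric nonlinear functional analysis}, Vol.~1, Amer. Math. Soc., 2000.

\bibitem[KM19]{KM19} \L.~Kosi\'nski, J.~E.~McCarthy, \emph{Norm preserving extensions of bounded holomorphic functions}, Trans. Amer. Math. Soc. \textbf{371} (2019), 7243--7257.

\bibitem[KM26]{KM26} \L.~Kosi\'nski, J.~E.~McCarthy, \emph{Totally geodesic sets and Carath\'eodory geometry in the polydisk}, arXiv:2611.28931.

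\bibitem[KW13]{KW13} \L.~Kosi\'nski, T.~Warszawski, \emph{Lempert theorem for strongly linearly convex domains}, Ann. Polon. Math. \textbf{107} (2013), 167--216.

\bibitem[KZ16]{KZ16} \L.~Kosi\'nski, W.~Zwonek, \emph{Extremal holomorphic maps in special classes of domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{16} (2016), 159--182.

\bibitem[KZ21]{KZ21} \L.~Kosi\'nski, W.~Zwonek, \emph{Extension property and universal sets}, Canad. J. Math. \textbf{73} (2021), 717--736.

\bibitem[LM02]{LM02} C.~LeBrun, L.~J.~Mason, \emph{Zoll manifolds and complex surfaces}, J. Differential Geom. \textbf{61} (2002), 453--535.

\bibitem[Lem81]{Lem81} L.~Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France \textbf{109} (1981), 427--474.

\bibitem[Lem84]{Lem84} L.~Lempert, \emph{Intrinsic distances and holomorphic retracts}, Complex analysis and applications '81 (Varna, 1981), Sofia, 1984, 341--364.

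\bibitem[Mok22]{Mok22} N.~Mok, \emph{Holomorphic retractions of bounded symmetric domains onto totally geodesic complex submanifolds}, Chinese Ann. Math. Ser. B \textbf{43} (2022).

\bibitem[Ran86]{Ran86} R.~M.~Range, \emph{Holomorphic functions and integral representations in several complex variables}, Springer, 1986.

\bibitem[Rud69]{Rud69} W.~Rudin, \emph{Function theory in polydiscs}, Benjamin, 1969.

\bibitem[War15]{War15} T.~Warszawski, \emph{(Weak) $m$-extremals and $m$-geodesics}, Complex Var. Elliptic Equ. \textbf{60} (2015).

\bibitem[ZZ17]{ZZ17} S.~Zaj\k{a}c, P.~Zapa\l owski, \emph{Complex geodesics in convex domains and $\mathbb C$-convexity of semitube domains}, arXiv preprint, 2017.

\end{thebibliography}

\end{document}
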